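\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\sbf}{\mathbf{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}

\title[Untwisting parabolic UR sets]{Parabolic uniform rectifiability and big pieces of regular (bi-)Lipschitz images: a short proof}
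\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bortz, Hyde and Sharp characterized parabolic uniformly rectifiable sets by big pieces of regular parabolic Lipschitz, or bi-Lipschitz, images. We give a short proof of their theorem. One random selection lemma supplies the big piece in both directions, and regularity is checked on first differences in time. The parametrization comes from untwisting: boundedly many layers of disjointly supported rotations move a big piece of the set into a single regular graph.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $n\ge 2$ and give space-time $\RR^{n+1}=\RR^n\times\RR$ its parabolic metric. This note contains a short proof of the following theorem of Bortz, Hyde and Sharp \cite[Theorem 1.1]{BHS}. The terms are defined in Section \ref{s:prelim}.

\begin{theorem}\label{t:main}
For a parabolic Ahlfors-David regular set $\Sigma\subset\RR^{n+1}$, the following conditions are equivalent, with quantitative control of the constants.
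\begin{enumerate}
\item $\Sigma$ is parabolic uniformly rectifiable (P-UR).
\item $\Sigma$ has big pieces of regular parabolic Lipschitz images (BPRPLI).
\item $\Sigma$ has big pieces of regular parabolic bi-Lipschitz images (BPRPBI).
\end{enumerate}
\end{theorem}

The Euclidean model is due to David and Semmes \cite{DS91,DS93a}. In low codimension their bi-Lipschitz maps take values in a larger space, a defect removed by Azzam and Schul \cite{AS}. In the parabolic setting a Lipschitz condition is too weak for the needs of the heat equation \cite{KW}, and Lewis and Murray \cite{LM} added the condition in time now called regularity. Hofmann, Lewis and Nystr\"om \cite{HLN1,HLN2} introduced P-UR sets. Bortz, Hoffman, Hofmann, Luna-Garcia and Nystr\"om proved that these sets have corona decompositions by regular graphs \cite{corona} and big pieces of big pieces of such graphs \cite{BP}. Since the appearance of \cite{BHS}, regular bi-Lipschitz maps have also been built by a Reifenberg scheme \cite{HHM,BGHH}, which we shall not need.

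As in \cite{BHS}, we prove
\[
\text{BPRPLI}\implies\text{P-UR}\implies\text{BPRPBI}\implies\text{BPRPLI},
\]
the last step being immediate. The one substantial result that we quote is the corona decomposition of \cite{corona}. It is also the starting point of \cite{BHS}, where a bilateral refinement is used. The one-sided version is enough here, and no lemma of \cite{BHS} is used.

For the first implication we select at random a large set on which the given map is bi-Lipschitz. A comparison of distribution functions then bounds the $\beta$-numbers of $\Sigma$ by the $\gamma$-numbers of that same map. The map is never extended or modified. Hence the Whitney decomposition, regularized distance and higher dimensional space of \cite{BHS} are not needed, and neither is the general stability theorem of \cite{BP}.

For the second implication the same random selection isolates the top cubes of the corona decomposition from one another. This replaces the extrapolation of Carleson measures in \cite{BHS}. We then move the set, instead of assembling a parametrization of it. Near each top cube a rotation aligns the graph of that cube with the graph of the regime above, so that only scalar functions over a common plane have to be glued. The parametrization is a graph map followed by boundedly many bi-Lipschitz homeomorphisms of $\RR^{n+1}$, so it is automatically bi-Lipschitz. Its regularity is read off from first differences in time, which behave well under composition.

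Several ingredients are borrowed. The plan of combining a corona decomposition with slow rotations is that of \cite{BHS}, following \cite{AS}, and our twists are essentially the rotations of \cite[Section 5.1]{BHS}. Pruning a corona decomposition to bounded depth and separating its top cubes goes back to \cite{DS91}; see also \cite[Section 9]{BaHS}, and \cite{DRS} for a related use of corona decompositions to build ambient bi-Lipschitz maps. Lemma \ref{l:select} is a probabilistic form of the coding argument of Jones \cite{Jones}, and Lemma \ref{l:piece} follows the dichotomy of \cite{Jones,DS93b}. The end of Section \ref{s:first} is the John--Nirenberg--Str\"omberg argument, as used in \cite[Chapter IV.1]{DS93a}. The first-difference description of regularity is due to Strichartz \cite{Str} and, in the parabolic setting, to Dindo\v{s}, Dyer and Hwang \cite{DDH}. The Fourier computation in Lemma \ref{l:equiv} is the usual proof of Dorronsoro's estimate in $L^2$ \cite{Dor,Hof}.

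\begin{remark}[A stronger conclusion]
The maps that we construct for (3) extend to bi-Lipschitz homeomorphisms of $\RR^{n+1}$ that fix the time variable. See Theorem \ref{t:second}.
\end{remark}

\section{Preliminaries}\label{s:prelim}

Put $d=n+1$. We write $\X=(X,t)$ for points of $\RR^{n+1}$ and $\x=(x,t)$ for points of $\RR^n=\RR^{n-1}\times\RR$. On both spaces we use
\[
\dist((X,t),(Y,s))=\max\{|X-Y|,|t-s|^{1/2}\},
\]
and ``Lipschitz'' refers to this metric. Closed balls are denoted by $B(\X,r)$ in $\RR^{n+1}$ and by $D(\x,r)$ in $\RR^n$, and $\lambda B$, $\lambda D$ are their concentric dilates. The paper \cite{BHS} uses the sum in place of the maximum, and cubes in some places where we use balls. This changes only the constants in the definitions below.

A ball is the product of a Euclidean ball and a time interval. Consequently:
\begin{equation}\label{e:subball}
\text{if $\x\in D(\y,r)$ and $\rho\le r$, then $\x$ lies in a ball of radius $\rho$ contained in $D(\y,r)$.}
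\end{equation}
Let $\mathcal H^d$ be the Hausdorff measure of the parabolic metric. On $\RR^n$ it is a multiple of Lebesgue measure $|\cdot|$. Implicit constants depend only on $n$ and the constants in the hypotheses.

\begin{definition}[ADR and P-UR]
A closed set $\Sigma\subset\RR^{n+1}$ is \emph{parabolic Ahlfors-David regular} (ADR) if $\sigma=\mathcal H^d|_\Sigma$ satisfies $\sigma(B(\X,r))\approx r^d$ for all $\X\in\Sigma$ and $r>0$. Set
\[
\beta(\X,r)^2=\inf_P\, r^{-d-2}\int_{B(\X,r)}\dist(\Y,P)^2\,d\sigma(\Y),
\]
where $P$ ranges over the \emph{$t$-independent planes}, the products of an affine hyperplane of the spatial $\RR^n$ with the time axis. The set $\Sigma$ is \emph{P-UR} if
\[
\int_0^R\int_{B(\X,R)}\beta(\Y,r)^2\,d\sigma(\Y)\frac{dr}{r}\lesssim R^d\qquad(\X\in\Sigma,\ R>0).
\]
\end{definition}

\begin{definition}[Regular functions and maps]
For $u:\RR^n\to\RR^m$ and a ball $D$ of radius $r$, set
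\[
\gamma_u(D)^2=\inf_a\, r^{-d-2}\int_D|u(x,t)-a(x)|^2\,dx\,dt,
\]
where $a:\RR^{n-1}\to\RR^m$ is affine. The function $u$ is \emph{$(L,M)$-regular} if it is $L$-Lipschitz and
\begin{equation}\label{e:regular}
\int_0^R\int_{D(\x,R)}\gamma_u(D(\y,r))^2\,d\y\,\frac{dr}{r}\le MR^d\qquad(\x\in\RR^n,\ R>0).
\end{equation}
Since $\gamma_u^2$ is additive over components, $u$ is regular exactly when its components are. A \emph{regular parabolic Lipschitz map} is a map $F(x,t)=(f(x,t),t+c)$ from $\RR^n$ to $\RR^{n+1}$ with $f$ regular.
\end{definition}

\begin{definition}[Big pieces]
An ADR set $\Sigma$ has \emph{BPRPLI} if there are $L,M,\theta>0$ such that, for all $\X\in\Sigma$ and $r>0$, some $(L,M)$-regular parabolic Lipschitz map $F$ satisfies
\[
\sigma\big(F(D(0,r))\cap B(\X,r)\big)\ge\theta r^d .
\]
It has \emph{BPRPBI} if the same holds with $F$ required to be $L$-bi-Lipschitz and with $F(\RR^n)$ in place of $F(D(0,r))$.
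\end{definition}

If $F$ is bi-Lipschitz, then $F^{-1}(B(\X,r))$ is covered by boundedly many balls of radius $r$. Keeping the best one and translating it to the origin shows that BPRPBI implies BPRPLI.

We use the dyadic cubes $\dd=\bigcup_{k\in\mathbb Z}\dd_k$ of an ADR set \cite{Christ,DS93a}. Each $\dd_k$ is a Borel partition of $\Sigma$, refined by $\dd_{k+1}$. A cube $Q\in\dd_k$ has a size $\ell(Q)=c_*2^{-k}$ and a center $\X_Q\in\Sigma$, with
\[
\Sigma\cap B(\X_Q,c_0\ell(Q))\subset Q,\qquad \diam Q\le\ell(Q).
\]
Here $c_*$ and $0<c_0<1$ are fixed. Cubes carry their generation as a label, and $\dd(Q)$ consists of $Q$ and its descendants.

For a unit vector $\nu$ of the spatial $\RR^n$ and a function $g:\nu^\perp\times\RR\to\RR$, write
\[
\Gamma_\nu(g)=\{(x+g(x,t)\nu,\,t):x\in\nu^\perp,\ t\in\RR\}.
\]
We identify $\nu^\perp$ isometrically with $\RR^{n-1}$.

\begin{theorem}[{\cite[Theorem 3.1]{corona}}]\label{t:corona}
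If $\Sigma$ is P-UR, then $\dd$ can be partitioned into regimes $\sbf$ with the following properties.
\begin{enumerate}
\item Each $\sbf$ has a top cube $Q(\sbf)\in\sbf$ with $\sbf\subset\dd(Q(\sbf))$, and $\sbf$ contains every cube lying between one of its members and its top.
\item The family $\T$ of tops satisfies $\sum_{Q\in\T\cap\dd(Q_0)}\sigma(Q)\lesssim\sigma(Q_0)$ for all $Q_0\in\dd$.
\item For each $\sbf$ there are a unit vector $\nu$ and a $(1,M)$-regular function $\psi$, with $M\lesssim1$, such that $\dist(\X,\Gamma_\nu(\psi))\le\ell(Q)$ whenever $\X\in Q\in\sbf$.
\end{enumerate}
\end{theorem}

\begin{remark}
We have turned each bad cube $Q$ of \cite{corona} into a regime with one element, whose graph is any $t$-independent plane through $\X_Q$. In \cite{corona}, regularity is expressed as a parabolic BMO bound for $D_t^{1/2}\psi$. For Lipschitz functions such a bound implies \eqref{e:regular}, by \cite[Section 5]{Hof} and \cite{HL}. It also gives directly the bound on the seminorm $[\psi]$ defined below \cite[Theorems 2.1 and 2.3]{DDH}, which is all that we use.
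\end{remark}

The next lemma produces the big piece in both directions.

\begin{lemma}[Random selection]\label{l:select}
Let $(Z,\mu)$ be a finite measure space, and let $U_1,U_2,\dots$ be measurable sets with $\sum_j\mu(U_j)\le\frac N2\mu(Z)$. Suppose each $U_j$ is partitioned into at most $q$ measurable pieces. Then there is a measurable $E\subset Z$ with $\mu(E)\ge\frac12q^{-N}\mu(Z)$ such that no point of $E$ lies in more than $N$ of the $U_j$, and each $E\cap U_j$ lies in a single piece of $U_j$.
\end{lemma}

\begin{proof}
By Chebyshev's inequality, the set $Z'$ of points lying in at most $N$ of the $U_j$ has measure at least $\mu(Z)/2$. Choose one piece of each $U_j$, uniformly and independently, and delete from $Z'$ all the pieces not chosen. Each point of $Z'$ survives with probability at least $q^{-N}$. By Fubini's theorem, some outcome leaves a set of measure at least $q^{-N}\mu(Z')$.
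\end{proof}

\section{Gluing regular functions by first differences}\label{s:glue}

For a ball $D=D'\times J\subset\RR^{n-1}\times\RR$, put $\widehat D=D'\times J\times J$. For $u:\RR^n\to\RR^m$ define
\[
u^\sharp(x,t,s)=\frac{|u(x,t)-u(x,s)|}{|t-s|},\qquad
[u]^2=\sup_{D=D(\x,r)}r^{-d}\int_{\widehat D}(u^\sharp)^2,\qquad
\|u\|=\Lip(u)+[u].
\]
Then $\|\cdot\|$ is a seminorm. It vanishes on constants and is invariant under translations and spatial isometries of the domain. Lemma \ref{l:equiv} will show that it is finite exactly on regular functions.

Let $\omega_r(h)=\min\{1/r,\,r/|h|\}$. We have
\begin{equation}\label{e:omega}
\int_\RR\omega_r(h)^2\,dh=4,\qquad |h|\,\omega_r(h)\le|h|^{1/2}.
\end{equation}
Let $\chi$ equal $1$ on $[0,\frac34]$, vanish on $[1,\infty)$, and be affine in between. To a ball $B$ with center $(X_0,t_0)$ and radius $r$, in either space, we attach the cutoff
\[
\eta_B(X,t)=\min\big\{\chi(|X-X_0|/r),\ \chi(|t-t_0|^{1/2}/r)\big\}.
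\]
It equals $1$ on $\frac34B$ and vanishes off $B$. The second entry of the minimum has values in $[0,1]$ and derivative at most $4/r^2$ in absolute value, so
\begin{equation}\label{e:cutoff}
r\,|\eta_B(X,t)-\eta_B(Y,s)|\le4|X-Y|+4|t-s|\,\omega_r(t-s).
\end{equation}

\begin{lemma}\label{l:disjoint}
Let $u=\sum_ju_j$, where $u_j$ vanishes off $U_j$ and the Borel sets $U_j\subset\RR^n$ are pairwise disjoint. Then $\Lip(u)\le2\sup_j\Lip(u_j)$, and for every ball $D$,
\[
\int_{\widehat D}(u^\sharp)^2\le4\sum_j\int_{\widehat D}\one_{U_j}(x,t)\,u_j^\sharp(x,t,s)^2 .
\]
The Lipschitz bound also holds for functions on $\RR^{n+1}$.
\end{lemma}

\begin{proof}
For any two points,
\[
|u(\x)-u(\y)|\le\sum_j\one_{U_j}(\x)|u_j(\x)-u_j(\y)|+\sum_j\one_{U_j}(\y)|u_j(\x)-u_j(\y)|,
\]
and each sum has at most one nonzero term. This gives the Lipschitz bound. For the other bound take $\x=(x,t)$ and $\y=(x,s)$, divide by $|t-s|$, square and integrate. The two sums contribute equally, because $\widehat D$ is symmetric in $t$ and $s$.
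\end{proof}

\begin{lemma}[Gluing]\label{l:glue}
Let $D_j\subset\RR^n$ be pairwise disjoint balls with radii $r_j$. Suppose that $\|v_j\|\le K$ and that $|v_j|\le Kr_j$ on $D_j$. Then $u=\sum_j\eta_{D_j}v_j$ satisfies $\|u\|\lesssim K$. If there is only one ball $D_1$, then also $\int_{\RR^{n-1}\times\RR\times\RR}(u^\sharp)^2\lesssim K^2r_1^d$.
\end{lemma}

\begin{proof}
Write $\eta_j=\eta_{D_j}$ and $u_j=\eta_jv_j$. For $\x\in D_j$ and any $\y$,
\[
|u_j(\x)-u_j(\y)|\le\eta_j(\y)|v_j(\x)-v_j(\y)|+Kr_j|\eta_j(\x)-\eta_j(\y)|.
\]
By \eqref{e:omega} and \eqref{e:cutoff}, this gives $\Lip(u_j)\lesssim K$ and
\[
u_j^\sharp(x,t,s)\le\one_{\widehat D_j}(x,t,s)\,v_j^\sharp(x,t,s)+4K\omega_{r_j}(t-s)\qquad\text{for }(x,t)\in D_j.
\]
Lemma \ref{l:disjoint} now gives $\Lip(u)\lesssim K$ and, for a ball $D$ of radius $r$,
\[
\int_{\widehat D}(u^\sharp)^2\lesssim\sum_j\Big(\int_{\widehat D\cap\widehat D_j}(v_j^\sharp)^2+K^2|D\cap D_j|\Big)
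\lesssim K^2\sum_{j:\,D_j\cap D\ne\emptyset}\min\{r,r_j\}^d .
\]
By \eqref{e:subball}, each $D_j$ that meets $D$ contains a ball of radius $\min\{r,r_j\}$ lying in $3D$. These balls are disjoint, so the last sum is at most $(3r)^d$. For the final assertion, let $D$ increase to $\RR^n$.
\end{proof}

\begin{lemma}\label{l:equiv}
If $u$ is $(L,M)$-regular, then $[u]^2\lesssim M$. Conversely, if $\|u\|<\infty$, then $u$ is $(\|u\|,C\|u\|^2)$-regular. The constants depend only on $n$.
\end{lemma}

\begin{proof}
Fix $D=D(\x_0,R)$. The competitors in the definition of $\gamma_u$ do not depend on time, so
\[
\int_{\widehat{D(\y,r)}}|u(x,t)-u(x,s)|^2\le8r^{d+4}\gamma_u(D(\y,r))^2 .
\]
Integrate this against $r^{-d-5}\,d\y\,dr$ over $\y\in5D$ and $0<r<5R$. A triple $(x,t,s)\in\widehat D$ with $\rho=|t-s|^{1/2}$ is counted whenever $\y\in D((x,t),\rho)$ and $2\rho\le r\le3\rho$. It therefore receives weight $\gtrsim\rho^{-4}=|t-s|^{-2}$, and \eqref{e:regular} gives $\int_{\widehat D}(u^\sharp)^2\lesssim MR^d$.

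For the converse, put $v=\eta_{3D}\,(u-u(\x_0))$. The $\gamma$-numbers of $u$ and $v$ agree on balls contained in $2D$. Let $\kappa=|\xi|^2+|\tau|$, where $(\xi,\tau)$ is dual to $(x,t)$. Plancherel's theorem, the identity $\int|e^{i\tau h}-1|^2h^{-2}\,dh=2\pi|\tau|$ and Lemma \ref{l:glue} give
\[
\int\kappa\,|\hat v|^2\approx\int|\nabla_xv|^2+\int(v^\sharp)^2\lesssim\|u\|^2R^d .
\]
Define $v_r$ by $\hat v_r=\one_{\{r|\xi|\le1\}}\hat v$. On $D((x,t),r)$, compare $v$ with the affine function whose value at $x$ is $v(x,t)$ and whose gradient is $\nabla_xv_r(x,t)$. For $(y,s)\in D(0,r)$, the error at $(x+y,t+s)$, viewed as a function of $(x,t)$, is obtained from $v$ by the Fourier multiplier
\[
e^{i(\xi\cdot y+\tau s)}-1-i\,\xi\cdot y\,\one_{\{r|\xi|\le1\}}=O(\min\{1,r^2\kappa\}).
\]
Hence
\[
\int_0^\infty\!\int_{\RR^n}\gamma_v(D(\x,r))^2\,d\x\,\frac{dr}{r}
\lesssim\int|\hat v|^2\int_0^\infty\min\{1,r^2\kappa\}^2\,\frac{dr}{r^3}
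=\int\kappa\,|\hat v|^2\lesssim\|u\|^2R^d ,
\]
which proves \eqref{e:regular}.
\end{proof}

\section{From BPRPLI to P-UR}\label{s:first}

\begin{theorem}\label{t:first}
An ADR set $\Sigma\subset\RR^{n+1}$ with BPRPLI is P-UR.
\end{theorem}

We assume BPRPLI throughout this section, with $L\ge1$. Let $\Delta$ be the nested grid of half-open boxes $I\subset\RR^n$ with spatial side $\ell(I)=c_*2^{-k}$ and duration $\ell(I)^2$. Thus $|I|=\ell(I)^d$ and $\diam I\le n\ell(I)$. Let $\Delta(I_0)$ consist of the boxes contained in $I_0$, and let $\lambda I$ denote the \emph{ball} of radius $\lambda\ell(I)$ concentric with $I$.

We record two facts about an $(L,M)$-regular function $f$. First, for fixed $\lambda\ge1$ we have $\gamma_f(\lambda I)\lesssim\gamma_f(D(\y,r))$ whenever $\y\in I$ and $\lambda+n\le r/\ell(I)\le2(\lambda+n)$. So \eqref{e:regular} yields
\begin{equation}\label{e:discrete}
\sum_{I\in\Delta(I_0)}\gamma_f(\lambda I)^2|I|\lesssim_\lambda|I_0| .
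\end{equation}
Second, for $D=D(\x_0,r)$ let $a_D$ be the affine function that attains $\gamma_f(D)$, and put $h_D(x,t)=|f(x,t)-a_D(x)|$. Then
\begin{equation}\label{e:h}
\Lip(h_D)\lesssim1,\qquad h_D\lesssim r\ \text{ on }D .
\end{equation}
Indeed, $a_D-f(\x_0)$ is the $L^2(D)$ projection onto the spatially affine functions of $f-f(\x_0)$, which is bounded by $Lr$ on $D$. Its values on $D$ are therefore $O(r)$ and its gradient is $O(1)$.

\subsection{One bi-Lipschitz piece}

\begin{lemma}\label{l:piece}
For each $Q_0\in\dd$ there are an $(L,M)$-regular parabolic Lipschitz map $F=(f,t+c)$, a box $I_0$ with $\ell(I_0)=\ell(Q_0)$, and a compact set $A\subset I_0$ such that $F(A)\subset Q_0$, $|A|\gtrsim|I_0|$, and
\[
\dist(F(\x),F(\y))\gtrsim\dist(\x,\y)\qquad(\x,\y\in A).
\]
\end{lemma}

\begin{proof}
Apply BPRPLI to $B(\X_{Q_0},c_0\ell(Q_0))$. The ball $D(0,c_0\ell(Q_0))$ meets boundedly many boxes of size $\ell(Q_0)$. So one of them, $I_0$, satisfies $\sigma(Q_0\cap F(I_0))\ge2\varepsilon|I_0|$, where $\varepsilon\gtrsim1$ is fixed.

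Call $I\in\Delta(I_0)$ \emph{thin} if $\sigma(F(I))\le\varepsilon|I|$. Let $Z$ be the set of points of $I_0\cap F^{-1}(Q_0)$ that lie in no thin box. The maximal thin boxes are disjoint, so $\sigma(F(Z))\ge\varepsilon|I_0|$. Since $F$ is Lipschitz, $|Z|\gtrsim|I_0|$.

Let $I^*=2nI$, and let $\alpha\in(0,1)$ be a constant to be chosen. Call $I\in\Delta(I_0)$ \emph{rough} if $h_{I^*}>\alpha\ell(I)$ somewhere on $I^*$. By \eqref{e:h} and \eqref{e:subball}, a rough box has $\gamma_f(I^*)^2\gtrsim\alpha^{d+2}$. Thus \eqref{e:discrete} gives
\begin{equation}\label{e:rough}
\sum_{I\text{ rough}}|I^*|\lesssim_\alpha|I_0|\lesssim|Z| .
\end{equation}

We claim that, if $\alpha$ is small enough and $I$ is neither thin nor rough, then
\begin{equation}\label{e:claim}
\dist(F(\x),F(\y))\ge\alpha\ell(I)\quad\text{for all $\x,\y\in I^*$ with }\dist(\x,\y)\ge\ell(I).
\end{equation}
Suppose this fails for $\x=(x,t)$ and $\y=(y,s)$, and write $\ell=\ell(I)$, $a=a_{I^*}$. Since $F$ translates time, $|t-s|^{1/2}<\ell$, and hence $|x-y|\ge\ell$. On the other hand $|a(x)-a(y)|\le3\alpha\ell$. So $a$ has slope at most $3\alpha$ in the direction $e$ of $x-y$.

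Let $V$ be the section of $I^*$ through its center and orthogonal to $(e,0)$. Moving a point of $I$ to $V$ along $e$ changes $f$ by at most $(2+6n)\alpha\ell$. The set $V$ has $n-2$ spatial dimensions, so it is covered by $O(\alpha^{-(n-2)}\alpha^{-2})$ balls of radius $\alpha\ell$. Hence $F(I)$ is covered by $O(\alpha^{-n})$ balls of radius $O(\alpha\ell)$, and $\sigma(F(I))\le C\alpha|I|$ with $C$ independent of $\alpha$. If we fix $\alpha\le\varepsilon/C$, then $I$ is thin. This contradiction proves the claim.

For each rough $I$, cut $Z\cap I^*$ into boundedly many Borel pieces of diameter less than $\ell(I)$. By \eqref{e:rough} and Lemma \ref{l:select}, there is $A\subset Z$ with $|A|\gtrsim|I_0|$ such that $\diam(A\cap I^*)<\ell(I)$ for every rough $I$. By inner regularity we may take $A$ compact.

Given distinct $\x,\y\in A$, let $I\in\Delta(I_0)$ be the largest box containing $\x$ with $\ell(I)\le\dist(\x,\y)$. Then $\dist(\x,\y)\le n\ell(I)$, so $\x,\y\in I^*$. This box is not rough, by the choice of $A$, and it is not thin, because $\x\in Z$. Now \eqref{e:claim} gives $\dist(F(\x),F(\y))\ge(\alpha/n)\dist(\x,\y)$.
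\end{proof}

\subsection{Proof of Theorem \ref{t:first}}

For $Q\in\dd$ put $B_Q=B(\X_Q,2\ell(Q))$ and
\[
b(Q)=\inf_P\,\ell(Q)^{-2}\int_{B_Q}\dist(\Y,P)^2\,d\sigma(\Y).
\]
Then $b(Q)\lesssim\sigma(Q)$, and $\int_{\ell(Q)/2}^{\ell(Q)}\int_Q\beta^2\,d\sigma\,\frac{dr}{r}\lesssim b(Q)$. It therefore suffices to prove that
\begin{equation}\label{e:goal}
\sum_{Q\in\dd(Q_0)}b(Q)\lesssim\sigma(Q_0)\qquad(Q_0\in\dd).
\end{equation}
Fix $Q_0$, take $F,I_0,A$ from Lemma \ref{l:piece}, and set $E=F(A)$. Since $F|_A$ is bi-Lipschitz, $\sigma(E)\ge\theta_0\sigma(Q_0)$ for a fixed $\theta_0>0$. Let $\delta(\Y)=\dist(\Y,E)$, and choose $p(\Y)\in A$ with $\dist(\Y,F(p(\Y)))=\delta(\Y)$.

Suppose that $Q\in\dd(Q_0)$ meets $E$. Choose $I_Q\in\Delta(I_0)$ with $\ell(I_Q)=\ell(Q)$ such that $F(A\cap I_Q)$ meets $Q$. Because $F$ is Lipschitz, each box is chosen boundedly many times. On $B_Q$ we have $\delta\le3\ell(Q)$. Because $F|_A$ is bi-Lipschitz, it follows that $p(B_Q)\subset D:=\lambda I_Q$ for a fixed $\lambda$. Let $h=h_D$, and let $P$ be a $t$-independent plane containing $a_D(\RR^{n-1})\times\RR$. Then
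\[
\dist(\Y,P)\le\delta(\Y)+h(p(\Y)).
\]

For $\rho>0$, consider
\[
W=\{\Y\in\Sigma\cap B_Q:\ \dist(\Y,P)>3\rho,\ \delta(\Y)\le\rho\}.
\]
Take a maximal $\rho$-separated subset $\x_1,\dots,\x_k$ of $p(W)$. The balls $B(F(\x_i),(L+1)\rho)$ cover $W$, so $\sigma(W)\lesssim k\rho^d$. Moreover $h(\x_i)>2\rho$. By \eqref{e:h} and \eqref{e:subball}, each $\x_i$ lies in a ball of radius $c\rho$ which is contained in $D$ and on which $h>\rho$. Here $c$ is a small constant, and these balls are disjoint if $c<1/4$. Hence $k\rho^d\lesssim|\{\x\in D:h(\x)>\rho\}|$, and
\[
\sigma\{\Y\in B_Q:\dist(\Y,P)>3\rho\}\lesssim\sigma\{\Y\in B_Q:\delta(\Y)>\rho\}+|\{\x\in D:h(\x)>\rho\}| .
\]
Integration against $\rho\,d\rho$ gives
\[
b(Q)\lesssim\int_{B_Q}\frac{\delta^2}{\ell(Q)^2}\,d\sigma+\gamma_f(\lambda I_Q)^2|I_Q| .
\]

Now sum over the cubes $Q\in\dd(Q_0)$ that meet $E$. The second terms contribute $O(\sigma(Q_0))$ by \eqref{e:discrete}. As for the first terms, a point $\Y$ lies in boundedly many $B_Q$ of each generation, and only in those with $\ell(Q)\ge\delta(\Y)/3$. So the sum of the integrands is bounded, and it vanishes outside $2B_{Q_0}$. We conclude that
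\begin{equation}\label{e:meets}
\sum_{Q\in\dd(Q_0),\ Q\cap E\ne\emptyset}b(Q)\le C\sigma(Q_0).
\end{equation}

Let $M_j$ be the supremum over all $Q_0\in\dd$ of $\sigma(Q_0)^{-1}\sum b(Q)$, where the sum runs over $Q\in\dd(Q_0)$ with $\ell(Q)\ge2^{-j}\ell(Q_0)$. It is finite, because $b(Q)\lesssim\sigma(Q)$. The maximal cubes of $\dd(Q_0)$ that miss $E$ are disjoint and have total measure at most $(1-\theta_0)\sigma(Q_0)$. So \eqref{e:meets} gives $M_j\le C+(1-\theta_0)M_j$, that is, $M_j\le C/\theta_0$. Letting $j\to\infty$ proves \eqref{e:goal}.\qed

\section{From P-UR to BPRPBI}\label{s:second}

\begin{theorem}\label{t:second}
Let $\Sigma\subset\RR^{n+1}$ be P-UR and let $Q_0\in\dd$. There is a regular parabolic bi-Lipschitz map $F$, with constants independent of $Q_0$, such that $\sigma(Q_0\cap F(\RR^n))\gtrsim\sigma(Q_0)$. Moreover, $F$ extends to a bi-Lipschitz homeomorphism of $\RR^{n+1}$ that fixes the time variable.
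\end{theorem}

Every ball centered on $\Sigma$ contains a cube of comparable size, so this gives BPRPBI and completes the proof of Theorem \ref{t:main}. We first describe the homeomorphisms that will be used. Then we choose the big piece and move it into a graph.

\subsection{Twists and layers}

Let $B=B((X_0,t_0),r)$, and let $\Omega$ be a skew-symmetric $n\times n$ matrix of operator norm at most $\pi$. The corresponding \emph{twist} of $B$ is
\[
T(X,t)=\big(X_0+e^{\eta_B(X,t)\Omega}(X-X_0),\ t\big).
\]
It is the identity off $B$, and on $\frac34B$ it is the spatial rotation $e^\Omega$ about $X_0$. Since $n\ge2$, we can choose $\Omega$ so that $e^\Omega$ takes any given unit vector to any other. The map $T$ preserves $|X-X_0|$ and $t$, and hence $\eta_B$. So it is a bijection, and its inverse is the twist with matrix $-\Omega$.

A \emph{layer} is a map that twists each ball in a countable, pairwise disjoint family and is the identity elsewhere. The family may be empty. The inverse of a layer is a layer.

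\begin{lemma}\label{l:layer}
A layer $T$ is $C$-bi-Lipschitz. If $F=(f,t):\RR^n\to\RR^{n+1}$, then $T\circ F=(\tilde f,t)$ with $\|\tilde f\|\le C(\|f\|+1)$. Here $C$ depends only on $n$.
\end{lemma}

\begin{proof}
The spatial displacement of a single twist is $w(X,t)=(e^{\eta_B(X,t)\Omega}-\mathrm{Id})(X-X_0)$. We have $|e^{a\Omega}-e^{a'\Omega}|\le\pi|a-a'|$. So for $(X,t)\in B$ and any $(Y,s)$,
\begin{equation}\label{e:twist}
\begin{aligned}
|w(X,t)-w(Y,s)|&\le\pi r\,|\eta_B(X,t)-\eta_B(Y,s)|+2|X-Y|\\
&\lesssim|X-Y|+|t-s|\,\omega_r(t-s),
\end{aligned}
\end{equation}
by \eqref{e:cutoff}. By symmetry, and since $w$ vanishes off $B$, this holds for all pairs of points. In particular $\Lip(w)\lesssim1$, by \eqref{e:omega}.

The displacement of the layer is a sum $\sum_jw_j$ of such functions, attached to disjoint balls $B_j$ of radii $r_j$. By Lemma \ref{l:disjoint}, $T$ is $C$-Lipschitz, and so is the layer $T^{-1}$. This also bounds $\Lip(\tilde f)$.

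Finally, $\tilde f-f=\sum_ju_j$, where the functions $u_j=w_j\circ F$ vanish off the disjoint sets $U_j=F^{-1}(B_j)$. By \eqref{e:twist}, $u_j^\sharp\lesssim f^\sharp+\omega_{r_j}(t-s)$. Lemma \ref{l:disjoint} and \eqref{e:omega} give, for every ball $D$,
\[
\int_{\widehat D}\big((\tilde f-f)^\sharp\big)^2\lesssim\int_{\widehat D}(f^\sharp)^2+\sum_j|U_j\cap D|\lesssim([f]^2+1)\,|D| .\qedhere
\]
\end{proof}

\subsection{Isolating the top cubes}

Apply Theorem \ref{t:corona} and fix $Q_0\in\dd$. For $Q\in\T\cap\dd(Q_0)$, let $U_Q=Q_0\cap B(\X_Q,51\ell(Q))$, and partition this set by the cubes of the same generation as $Q$. The number of pieces is bounded, and $\sum\sigma(U_Q)\lesssim\sigma(Q_0)$ by the packing condition. Lemma \ref{l:select} provides an integer $N\lesssim1$ and a set $E\subset Q_0$ with $\sigma(E)\gtrsim\sigma(Q_0)$. Each point of $E$ lies in at most $N$ cubes of $\T\cap\dd(Q_0)$, and
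\begin{equation}\label{e:isolated}
\dist(\X,\Y)>50\,\ell(Q)\qquad\text{if }Q\in\T\cap\dd(Q_0),\ \X\in E\cap Q,\ \Y\in E\setminus Q .
\end{equation}

For each $Q\in\dd(Q_0)$ that meets $E$, fix a point $\Y_Q\in E\cap Q$ and put $B(Q)=B(\Y_Q,4\ell(Q))$. The \emph{depth} of such a cube is the largest number of tops in $\dd(Q)\setminus\{Q\}$ that contain a common point of $E$. It is at most $N$.

\subsection{Untwisting the big piece}

\begin{lemma}[Main Lemma]\label{l:main}
For each $k\ge0$ there is a constant $K_k$, independent of $Q_0$, with the following property. Suppose that $Q\in\dd(Q_0)$ meets $E$ and has depth less than $k$, and let $\nu$ be any unit vector. Then there are a composition $\Phi$ of $k$ layers, all of whose balls lie in $B(Q)$, and a function $g$ with $\|g\|\le K_k$, such that
\[
\Phi(E\cap Q)\subset\Gamma_\nu(g).
\]
\end{lemma}

\begin{proof}
The statement is vacuous for $k=0$, and we set $K_0=1$. Assume it for $k$, and let $Q$ have depth at most $k$. Let $\sbf$ be the regime containing $Q$, with graph $\Gamma=\Gamma_{\nu_0}(\psi)$. We have $\Lip(\psi)\le1$, and $\|\psi\|\lesssim1$ by Lemma \ref{l:equiv}. Let $\{Q_j\}$ be the maximal tops in $\dd(Q)\setminus\{Q\}$ that meet $E$. Each has depth less than $k$. Write
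\[
\ell_j=\ell(Q_j),\qquad\Y_j=\Y_{Q_j},\qquad B_j=B(Q_j),\qquad E_0=(E\cap Q)\setminus\bigcup_jQ_j .
\]

\smallskip\noindent\textbf{Step 1: separation.}
Suppose that $R\in\dd(Q)$ meets $E$ and belongs to no $\dd(Q_j)$. The top of its regime is then $Q$ or an ancestor of $Q$, so $R\in\sbf$ by Theorem \ref{t:corona}(1). This applies to the parent of each $Q_j$, and to every cube of $\dd(Q)$ that meets $E_0$. Since $\Gamma$ is closed, we obtain
\begin{equation}\label{e:near}
E_0\subset\Gamma,\qquad\dist(\Y_j,\Gamma)\le2\ell_j .
\end{equation}
Let $\Pi$ be the orthogonal projection onto $\nu_0^\perp\times\RR$. It does not increase distances, and on $\Gamma$ it shrinks them by a factor of at most $2$. Let $\W$ be either a point of $E_0$, or a point $\Y_i$ with $i\ne j$ and $\ell_i\le\ell_j$. Both $\Y_j$ and $\W$ are within $2\ell_j$ of $\Gamma$, so \eqref{e:isolated} gives
\[
50\ell_j<\dist(\Y_j,\W)\le4\ell_j+2\big(\dist(\Pi\Y_j,\Pi\W)+4\ell_j\big).
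\]
Thus $\dist(\Pi\Y_j,\Pi\W)>19\ell_j$. It follows that the balls $D_j=D(\Pi\Y_j,8\ell_j)$ are pairwise disjoint and miss $\Pi(E_0)$. Since $\Pi(B_j)=\frac12D_j$, the balls $B_j$ are pairwise disjoint and miss $E_0$.

\smallskip\noindent\textbf{Step 2: gluing.}
Apply the inductive hypothesis to each $Q_j$ \emph{with the direction $\nu_0$}, to obtain $\Phi_j$ and $g_j$. Every layer of $\Phi_j$ maps $B_j$ onto itself. As the $B_j$ are disjoint, for each $i\le k$ the $i$-th layers of all the $\Phi_j$ merge into one layer. This produces a composition $\Psi$ of $k$ layers which equals $\Phi_j$ on $B_j$ and is the identity elsewhere. Therefore
\begin{equation}\label{e:pieces}
\Psi(E_0)=E_0\subset\Gamma,\qquad\Psi(E\cap Q_j)\subset B_j\cap\Gamma_{\nu_0}(g_j).
\end{equation}
By \eqref{e:near} and \eqref{e:pieces}, the graphs of $\psi$ and $g_j$ both meet $B_j$. Their Lipschitz bounds then give $|g_j-\psi|\lesssim(K_k+1)\ell_j$ on $D_j$. By Lemma \ref{l:glue}, the function
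\[
\tilde g=\psi+\sum_j\eta_{D_j}\,(g_j-\psi)
\]
satisfies $\|\tilde g\|\le K_{k+1}:=C(K_k+1)$. It equals $g_j$ on $\Pi(B_j)$ and equals $\psi$ on $\Pi(E_0)$. So \eqref{e:pieces} shows that $\Psi(E\cap Q)\subset\Gamma_{\nu_0}(\tilde g)$.

\smallskip\noindent\textbf{Step 3: turning.}
Since $\ell_j\le\ell(Q)/2$, the balls $B_j$ lie in $B(\Y_Q,3\ell(Q))=\frac34B(Q)$. Hence so does $\Psi(E\cap Q)$. Let $T$ be a twist of $B(Q)$ with $e^\Omega\nu_0=\nu$. On $\frac34B(Q)$ it agrees with a rigid spatial motion. That motion carries $\Gamma_{\nu_0}(\tilde g)$ onto a graph $\Gamma_\nu(g)$ with $\|g\|=\|\tilde g\|$. Thus $\Phi=T\circ\Psi$ is a composition of $k+1$ layers with balls in $B(Q)$, and $\Phi(E\cap Q)\subset\Gamma_\nu(g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:second}]
Apply Lemma \ref{l:main} to $Q_0$, with $k=N+1$ and $\nu=e_n$. Put
\[
G(x,t)=(x,g(x,t),t),\qquad F=\Phi^{-1}\circ G .
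\]
Then $E\subset F(\RR^n)$. The graph map $G$ is bi-Lipschitz, and its spatial part has seminorm at most $1+K_{N+1}$. The map $\Phi^{-1}$ is a composition of $N+1$ layers. By Lemma \ref{l:layer}, $F=(f,t)$ is bi-Lipschitz and $\|f\|\lesssim1$. By Lemma \ref{l:equiv}, $F$ is regular, with constants independent of $Q_0$. Finally,
\[
(x,x_n,t)\mapsto\Phi^{-1}(x,\,x_n+g(x,t),\,t)
\]
is a bi-Lipschitz homeomorphism of $\RR^{n+1}$ that fixes time and restricts to $F$ on $\{x_n=0\}$.
\end{proof}

\begin{thebibliography}{BGHH26}

\bibitem[AS12]{AS} J. Azzam and R. Schul, Hard Sard: quantitative implicit function and extension theorems for Lipschitz maps, \emph{Geom. Funct. Anal.} 22 (2012), 1062--1123.

\bibitem[BaHS23]{BaHS} D. Bate, M. Hyde and R. Schul, Uniformly rectifiable metric spaces: Lipschitz images, bi-lateral weak geometric lemma and corona decompositions, arXiv:2306.12933.

\bibitem[BGHH26]{BGHH} S. Bortz, A. Gurung, P. Hidalgo-Palencia and M. Hyde, Characterization of parabolic rectifiability in terms of Jones' square function, arXiv:2611.22866.

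\bibitem[BHH+22]{BP} S. Bortz, J. Hoffman, S. Hofmann, J. L. Luna-Garcia and K. Nystr\"om, Coronizations and big pieces in metric spaces, \emph{Ann. Inst. Fourier} 72 (2022), 2037--2078.

\bibitem[BHH+23]{corona} S. Bortz, J. Hoffman, S. Hofmann, J. L. Luna-Garcia and K. Nystr\"om, Corona decompositions for parabolic uniformly rectifiable sets, \emph{J. Geom. Anal.} 33 (2023), Paper No. 96.

\bibitem[BHS26]{BHS} S. Bortz, M. Hyde and M. Sharp, Big pieces of regular parabolic (bi-)Lipschitz images is equivalent to parabolic uniform rectifiability, arXiv:2608.23250.

\bibitem[Chr90]{Christ} M. Christ, A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral, \emph{Colloq. Math.} 60/61 (1990), 601--628.

\bibitem[DDH20]{DDH} M. Dindo\v{s}, L. Dyer and S. Hwang, Parabolic $L^p$ Dirichlet boundary value problem and VMO-type time-varying domains, \emph{Anal. PDE} 13 (2020), 1221--1268; numbering as in arXiv:1805.07270.

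\bibitem[Dor85]{Dor} J. R. Dorronsoro, A characterization of potential spaces, \emph{Proc. Amer. Math. Soc.} 95 (1985), 21--31.

\bibitem[DRS24]{DRS} G. C. David, M. Romney and R. Schul, Factorization and piecewise affine approximation of bi-Lipschitz mappings on large sets, arXiv:2409.05825.

\bibitem[DS91]{DS91} G. David and S. Semmes, Singular integrals and rectifiable sets in $\RR^n$: beyond Lipschitz graphs, \emph{Ast\'erisque} 193 (1991).

\bibitem[DS93a]{DS93a} G. David and S. Semmes, \emph{Analysis of and on uniformly rectifiable sets}, Math. Surveys Monogr. 38, Amer. Math. Soc., 1993.

\bibitem[DS93b]{DS93b} G. David and S. Semmes, Quantitative rectifiability and Lipschitz mappings, \emph{Trans. Amer. Math. Soc.} 337 (1993), 855--889.

\bibitem[HHM26]{HHM} J. Hoffman, M. Hyde and M. Mourgoglou, Parabolic Reifenberg parametrizations and corona decompositions, with applications to singular integrals, arXiv:2610.42142.

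\bibitem[HL96]{HL} S. Hofmann and J. L. Lewis, $L^2$ solvability and representation by caloric layer potentials in time-varying domains, \emph{Ann. of Math.} 144 (1996), 349--420.

\bibitem[HLN03]{HLN1} S. Hofmann, J. L. Lewis and K. Nystr\"om, Existence of big pieces of graphs for parabolic problems, \emph{Ann. Acad. Sci. Fenn. Math.} 28 (2003), 355--384.

\bibitem[HLN04]{HLN2} S. Hofmann, J. L. Lewis and K. Nystr\"om, Caloric measure in parabolic flat domains, \emph{Duke Math. J.} 122 (2004), 281--346.

\bibitem[Hof97]{Hof} S. Hofmann, Parabolic singular integrals of Calder\'on-type, rough operators, and caloric layer potentials, \emph{Duke Math. J.} 90 (1997), 209--259.

\bibitem[Jon88]{Jones} P. W. Jones, Lipschitz and bi-Lipschitz functions, \emph{Rev. Mat. Iberoam.} 4 (1988), 115--121.

\bibitem[KW80]{KW} R. Kaufman and J.-M. Wu, Singularity of parabolic measures, \emph{Compositio Math.} 40 (1980), 243--250.

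\bibitem[LM95]{LM} J. L. Lewis and M. A. M. Murray, The method of layer potentials for the heat equation in time-varying domains, \emph{Mem. Amer. Math. Soc.} 114 (1995), no. 545.

\bibitem[Str80]{Str} R. S. Strichartz, Bounded mean oscillation and Sobolev spaces, \emph{Indiana Univ. Math. J.} 29 (1980), 539--558.

\end{thebibliography}
\end{document}
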